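\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Life periods of subcritical branching processes with immigration in a
random environment with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the life period $\zeta$ of a subcritical branching process
with immigration whose logarithmic mean offspring numbers form a stationary
Gaussian sequence with Hurst index $H>1/2$. The exponential decay known for
independent environments breaks down. We prove that
\[
\log \bP(\zeta>n)=-C_1n^{2-2H}-(C_2+o(1))\,n^{(1-H)/(1+H)},
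\]
where $C_1$ and $C_2$ depend only on the drift, the scale and the Hurst index of
the environment. Given $\zeta>n$, the population spends a deterministic fraction
of its life in a latent phase, with logarithmic size of order $n^{2H^2/(1+H)}$,
and then has an exponentially large outbreak. We also obtain the second term in
the tail of the busy period of fractional Brownian storage. The main tools are a
change of measure, an explicit solution of an obstacle problem and the
log-concavity of Gaussian measures.
\end{abstract}

\section{Introduction and statement of main results}

A population that receives immigrants but cannot sustain itself occupies its
habitat intermittently. The length of one occupation is called a life period. It
models, for example, the duration of a minor epidemic or the lifetime of a local
population in a metapopulation. Its tail was found by Zubkov \cite{Zub} for a
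constant environment. Random environments were treated in \cite{DLVZ} in the
critical case, and by Li, Vatutin and Zhang \cite{LVZ} in the subcritical case,
where the tail decays exponentially.

These papers assume that the environments of different generations are
independent. Climatic and hydrological records, however, often have long memory.
The purpose of this paper is to find out how long a subcritical population can
live in such an environment, and how it manages to do so.

We identify probability laws on $\mathbb{N}_0=\{0,1,\ldots\}$ with their
generating functions. An environment is a random sequence
$\mathcal{E}=\{\mathbf{Q}_n,\ n\geq1\}$ of pairs $\mathbf{Q}_n=(F_n,G_n)$ of such
laws. Let $W_0\geq1$ be an integer random variable independent of $\mathcal{E}$.
Given $\mathcal{E}$ and $W_0$, take independent variables $\xi_{n1},\xi_{n2},\ldots$
with law $F_n$ and $\eta_n$ with law $G_n$, $n\geq 1$, and put
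\[
T_n:=\xi_{n1}+\ldots+\xi_{nW_{n-1}},\qquad W_n:=(T_n+\eta_n)\one\{T_n>0\}.
\]
This is the branching process with immigration stopped at zero of
\cite{DLVZ,LVZ}. Its life period and its associated random walk are
\[
\zeta:=\min\{n\geq1:W_n=0\},\qquad S_n:=X_1+\ldots+X_n,\quad X_n:=\log F_n'(1),
\]
with $S_0=0$. All probabilities are annealed. We make three assumptions.

\medskip
\textbf{Hypothesis A1}. The sequence $X=\{X_n\}$ is stationary and Gaussian, with
mean $-a<0$. Its spectral density $f$ is bounded away from zero and, for some
$H\in(1/2,1)$ and $C_f>0$,
\[
f(\lambda)=C_f|\lambda|^{1-2H}(1+O(|\lambda|)),\qquad 0<|\lambda|\leq\pi .
\]

Fractional Gaussian noise and all stationary invertible fractional ARIMA
sequences with long memory are of this form. We define $\sigma>0$ by
$\Var S_n\sim\sigma^2n^{2H}$.

\medskip
\textbf{Hypothesis A2}. Given $X$, the pairs $\mathbf{Q}_n$ are independent and
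$\mathbf{Q}_n$ has law $\Pi(X_n,\cdot)$. Here $\Pi$ is a probability kernel such
that $F'(1)=e^x$ for $\Pi(x,\cdot)$-almost all $(F,G)$.

\medskip
\textbf{Hypothesis A3}. $\bE W_0<\infty$, and there are constants
$\bar\eta\geq1$ and $C$ such that, for all real $x$,
\[
\int G'(1)\,\Pi(x,d\mathbf{Q})\leq\bar\eta,\qquad
\int\frac{F''(1)}{F'(1)^2}\,\Pi(x,d\mathbf{Q})\leq Ce^{C|x|}.
\]

The laws $F_n$ and $G_n$ may be dependent. Immigration may also be absent, in
which case $\zeta$ is the extinction time of an ordinary branching process in
random environment.

We now define the constants that enter the results. Put
\[
d:=H-\tfrac12,\qquad p:=\frac1{1+H},\qquad q(r):=\int_r^1v^d(v-r)^{d-1}dv .
\]
By Lemma \ref{L obstacle} below, the equation
\begin{equation}
D(t):=\int_t^1r^{-2d}q(r)\,(q(r)-q(t))\,dr=0 \label{root}
\end{equation}
has exactly one root $t_*$ in $(0,1)$. Set $b:=(2Hd\,q(t_*))^{-1}$ and
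\[
\rho(t):=\frac{b\sin\pi d}{\pi}\,t^{-1-d}(t_*-t)^{-d}
\left(2d\,q(t_*)-\frac{(1-t_*)^d}{1-t}\right),\qquad 0<t<t_* .
\]
Let $\nu$ be the measure with density $\rho$ on $(0,t_*)$ and an atom of mass $b$
at the point $1$. Let $B$ be a standard fractional Brownian motion with index $H$,
and put
\[
h(t):=\int\Cov(B(t),B(v))\,\nu(dv),\qquad I:=\frac12\int t\,\nu(dt).
\]
Lemma \ref{L obstacle} shows that $h(t)=t$ on $[0,t_*]\cup\{1\}$ and $h(t)>t$ on
$(t_*,1)$.

The last constant is a free energy. We use the Mandelbrot--Van Ness
representation
$B(t)=c_H\int((t-v)_+^d-(-v)_+^d)\,d\mathsf{w}(v)$, where $\mathsf{w}$ is a
two-sided Wiener process, and write
$R(t):=c_H\int_0^t(t-v)^d\,d\mathsf{w}(v)$. Let
\[
\cZ(L):=\sup_{g\in C[0,L]}\bE\left[e^{-\int_0^L(R+g)\,dt};\ R+g\geq0\text{ on }[0,L]\right],
\]
\begin{equation}
\kappa:=-\lim_{L\to\infty}\frac{\log\cZ(L)}{L},\qquad
J:=\kappa\int_0^{t_*}\rho(t)^p\,dt. \label{kappa}
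\end{equation}
By Lemma \ref{L upper} the limit exists and lies in $(0,\infty)$. Thus $t_*$, $I$,
$\kappa$ and $J$ are positive, finite and depend only on $H$.

\begin{theorem}
\label{T tail} Let Hypotheses A1--A3 hold. Then, as $n\to\infty$,
\[
\log\bP(\zeta>n)=-I\left(\frac a\sigma\right)^2n^{2-2H}
-(J+o(1))\left(\frac a\sigma\right)^{\frac1{1+H}}n^{\frac{1-H}{1+H}} .
\]
\end{theorem}

The next theorem describes a long life period. Put
\[
c_n:=\sigma\left(\frac\sigma a\right)^{\frac H{1+H}}n^{\frac{2H^2}{1+H}} .
\]

\begin{theorem}
\label{T path} Let Hypotheses A1--A3 hold. Then the following limits hold in
probability under $\bP(\,\cdot\mid\zeta>n)$, as $n\to\infty$:

1) $\displaystyle\sup_{0\leq t\leq1}\left|n^{-1}\log W_{[nt]}-a(h(t)-t)\right|\to0$;

2) for all $0<t_1<t_2<t_*$,
\[
\frac1{c_n}\int_{t_1}^{t_2}\log W_{[nt]}\,dt\to
\frac\kappa{1+H}\int_{t_1}^{t_2}\rho(t)^{-\frac H{1+H}}\,dt .
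\]
\end{theorem}

So the population is subexponentially large up to time $t_*n$. It then becomes
exponentially large, and by time $n$ it has collapsed again. Both theorems rest
on the following result about fractional Brownian motion with a drift.

\begin{theorem}
\label{T fbm} Let $H\in(1/2,1)$ and $a,\sigma,x>0$. Then, as $n\to\infty$ through
real values,
\[
\log\bP\left(x+\sigma B(t)-at\geq0\text{ for all }t\in[0,n]\right)
\]
has the same two-term expansion as $\log\bP(\zeta>n)$ in Theorem \ref{T tail}.
\end{theorem}

\begin{remark}
The theorems concern the logarithm of the tail. We do not obtain an asymptotic
equivalent of $\bP(\zeta>n)$ itself, and we know no closed formula for $\kappa$.
\end{remark}

For independent environments, the form of the tail and even its exponential rate
can depend on the immigration \cite{LVZ}. Theorem \ref{T tail} shows that under
long memory neither of the two leading terms depends on the immigration or on the
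shape of the offspring laws. The renewal equation on which \cite{DLVZ,LVZ} are
based is not available here.

To our knowledge, Theorems \ref{T tail} and \ref{T path} are new even without
immigration. The subcritical results for dependent environments that we know of
give exponential rates (see \cite{DH}, and \cite{GLL} for finite Markov chains).
Gaussian environments with long memory were studied in \cite{ADGP} and \cite{CG}.
These papers treat critical processes without immigration, whose survival
probability is $n^{H-1+o(1)}$. That problem is related to the persistence of
fractional Brownian motion without drift, for which see \cite{Mol} and the recent
paper \cite{Mon}.

Theorem \ref{T fbm} concerns the time needed to empty a fractional Brownian
storage. Its leading term is the one found, in variational form, by Norros
\cite{Nor} for busy periods. Mandjes, Mannersalo, Norros and van Uitert
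\cite{MMNU} proved that the optimal path touches the diagonal on a set of the form
$[0,t_*]\cup\{1\}$. We solve this variational problem again because we need the
density $\rho$. The second term appears to be new. It is the price of staying
above a wall while being pressed against it during the latent phase. For Brownian
motion, problems of this kind lead to Airy functions and the exponent $1/3$
\cite{Gro,FS}, and $\kappa$ plays the role of the first Airy zero. The use of $R$
to obtain submultiplicativity comes from the work of Li and Linde \cite{LL} on
small ball constants. Our functional is not symmetric, so it must be optimized over
shifts $g$. The main difficulty is to show that the optimal shifts cost nothing to
the order considered.

Below, $C,C_1,c$ are positive constants whose values may change between
occurrences.

\section{Auxiliary results}

Let $\cX$ be a centered Gaussian vector in a separable Banach space, and let
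$\|\cdot\|$ be its Cameron--Martin norm. We use four standard facts.

\medskip
(G1) (Pr\'ekopa, Borell \cite{Bor}) If $\Phi(x,v)$ is bounded, measurable in $x$
and jointly log-concave, then $v\mapsto\bE\Phi(\cX,v)$ is log-concave.

(G2) (Royen \cite{Roy}) If $K_1,K_2,\ldots$ are closed convex symmetric sets, then
$\bP(\cX\in\bigcap K_i)\geq\prod\bP(\cX\in K_i)$.

(G3) (Talagrand's small ball bound, see \cite[Section 3]{LS}) Let $V$ be a
continuous centered Gaussian process on $[0,1]$ with $V(0)=0$ and
$\Var(V(t)-V(v))\leq|t-v|^{2\alpha}$, where $0<\alpha\leq1$. Then
$\bP(\sup|V|\leq x)\geq\exp(-C_\alpha x^{-1/\alpha})$ for all $x>0$. (For large $x$
this follows from the Gaussian tail of the supremum.)

(G4) If $0\leq\Phi\leq1$ and $\varepsilon>0$, then the Cameron--Martin formula and
H\"older's inequality give
\[
\bE\Phi(\cX)\geq\left(\bE\Phi(\cX+\psi)\right)^{1+\varepsilon}
\exp\left(-\frac{1+\varepsilon}{2\varepsilon}\|\psi\|^2\right).
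\]

\subsection{The optimal trajectory}

\begin{lemma}
\label{L obstacle} Equation (\ref{root}) has exactly one root $t_*$ in $(0,1)$, and
$\rho>0$ on $(0,t_*)$. The function $h$ has a bounded derivative on $[0,1]$.
Moreover, $h(t)=t$ on $[0,t_*]\cup\{1\}$ and $h(t)>t$ on $(t_*,1)$.
\end{lemma}

\textbf{Proof} Put $c_0:=2Hd$ and $c_1^{-1}:=\int_0^1y^{-2d}(1-y)^{d-1}dy$. We use
the classical identities (see \cite[Section 5.1]{Nua})
\begin{align}
\Cov(B(t),B(v))&=c_0\int_0^t\!\!\int_0^v|x-y|^{2d-1}dy\,dx, \label{cov}\\
|t-v|^{2d-1}&=c_1(tv)^d\int_0^{t\wedge v}r^{-2d}(t-r)^{d-1}(v-r)^{d-1}dr .\label{factor}
\end{align}
Integration of (\ref{factor}) over the unit square gives the first of the equalities
\begin{equation}
c_0c_1\int_0^1r^{-2d}q(r)^2dr=1,\qquad c_1\int_0^1r^{-2d}q(r)\,dr=1. \label{moments}
\end{equation}
The second follows from Fubini's theorem. Since $q(0)=1/(2d)$ and $c_0<2d$, we get
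$D(0)>0$.

From $q(r)=r^{2d}\int_1^{1/r}y^d(y-1)^{d-1}dy$ we obtain
\begin{equation}
rq'(r)=2d\,q(r)-(1-r)^{d-1}. \label{ode}
\end{equation}
Hence $\tilde q(r):=r^{1-2d}q'(r)$ has derivative $-(1-d)r^{-2d}(1-r)^{d-2}<0$. As
$D(0)>0$, the function $q$ exceeds $q(0)$ somewhere, while $q(1)=0$. So there is
$t_0\in(0,1)$ such that $q'>0$ on $(0,t_0)$ and $q'<0$ on $(t_0,1)$. Clearly $D<0$
on $[t_0,1)$, and $D'(t)=-q'(t)\int_t^1r^{-2d}q(r)dr<0$ on $(0,t_0)$. Thus there is
exactly one root, and $q'(t_*)>0$. By (\ref{ode}), the last factor in the definition
of $\rho$ is at least $t_*q'(t_*)>0$.

Write $s=t_*$ in the rest of the proof. We claim that $N(v):=\nu((v,1])$ is given,
for $0<v<s$, by
\begin{equation}
N(v)=\frac{b\sin\pi d}\pi\,v^{-d}(s-v)^{1-d}\Lambda(v),\qquad
\Lambda(v):=\int_s^1\frac{y^d(y-s)^{d-1}}{y-v}\,dy. \label{N}
\end{equation}
Integrating the $y$-derivative of $y^{d+1}(y-s)^d/(y-v)$ over $(s,1)$, we find
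\[
v(v-s)\Lambda'(v)+\left((1-2d)v+ds\right)\Lambda(v)=2d\,q(s)-\frac{(1-s)^d}{1-v}.
\]
This says that the right-hand side of (\ref{N}) has derivative $-\rho(v)$. It tends
to $b$ as $v\uparrow s$, because $\int_0^\infty x^{d-1}(1+x)^{-1}dx=\pi/\sin\pi d$.
The claim follows.

Next let $\phi(r):=\int_r^1v^d(v-r)^{d-1}N(v)\,dv$. For $r\geq s$ we have
$\phi(r)=bq(r)$. For $r<s$ we insert (\ref{N}) and use the beta integral
\[
\frac{\sin\pi d}\pi\int_r^s\frac{(v-r)^{d-1}(s-v)^{1-d}}{y-v}\,dv
=1-\left(\frac{y-s}{y-r}\right)^{1-d},\qquad y>s.
\]
The result is
\[
\phi(r)=b\int_s^1y^d\left((y-s)^{d-1}-(y-r)^{d-1}\right)dy+b\int_s^1v^d(v-r)^{d-1}dv=bq(s).
\]
Now (\ref{cov}), (\ref{factor}) and the definition of $b$ give
\begin{equation}
h'(t)=c_0\int_0^1|t-v|^{2d-1}N(v)\,dv
=\frac{c_1}{q(s)}\int_0^1y^{-2d}(1-y)^{d-1}q(ty\vee s)\,dy. \label{hprime}
\end{equation}
So $h'$ is bounded and continuous, and $h'=1$ on $(0,s]$. Integrating and using
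(\ref{moments}), we get
\[
h(1)=\frac{c_1}{q(s)}\int_0^1r^{-2d}q(r)q(r\vee s)\,dr=1+\frac{c_1D(s)}{q(s)}=1.
\]
Finally, for $s<t<1$, differentiation of (\ref{hprime}) yields
\[
h''(t)=\frac{c_1}{q(s)}\,t^{d-1}(t-s)^d\int_0^1(1-y)^{d-1}\tilde q(s+(t-s)y)\,dy .
\]
The last integral is strictly decreasing in $t$, and it is positive for $t$ near $s$.
Thus $h(t)-t$ is first strictly convex and then strictly concave on $(s,1)$. It
vanishes at $s$ together with its derivative, and it vanishes at $1$. Hence it is
positive in between.

The lemma is proved.

\medskip
The measure $\nu$ is infinite, but $\int t^\gamma\nu(dt)<\infty$ for every
$\gamma>d$. In particular $\Xi:=\int B\,d\nu$ is a well defined Gaussian variable,
and
\begin{equation}
\Cov(B(t),\Xi)=h(t),\qquad\Var\Xi=\int h\,d\nu=2I. \label{Xi}
\end{equation}

\subsection{Fractional Brownian motion above a wall}

For $t_0\geq0$ we split
\begin{equation}
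B(t_0+t)=R_{t_0}(t)+\Gamma_{t_0}(t),\qquad
R_{t_0}(t):=c_H\int_{t_0}^{t_0+t}(t_0+t-v)^d\,d\mathsf{w}(v). \label{split}
\end{equation}
The process $R_{t_0}$ is a copy of $R$. It is independent of the past of
$\mathsf{w}$ at time $t_0$, whereas $\Gamma_{t_0}$ is continuous and is determined by
this past. For $t>0$ the derivative $\Gamma_{t_0}'(t)$ has standard deviation
$Ct^{H-1}$. Hence (G3), with $\alpha=1$ and $t^H$ as the time variable, gives
\begin{equation}
\bP\Big(\sup_{0\leq t\leq1}|\Gamma_{t_0}(t)-B(t_0)|\leq x\Big)\geq e^{-C/x},\qquad x>0.
\label{smooth}
\end{equation}
By the self-similarity of $R$, for all $\lambda,\ell>0$,
\begin{equation}
\sup_{g\in C[0,\ell]}\bE\left[e^{-\lambda\int_0^\ell(R+g)\,dt};\ R+g\geq0\right]
=\cZ(\ell\lambda^p). \label{scaling}
\end{equation}

\begin{lemma}
\label{L upper} The limit in (\ref{kappa}) exists, $0<\kappa<\infty$, and
$\cZ(L)\geq e^{-\kappa L}$ for all $L>0$. If $\varrho\geq0$ is piecewise continuous on
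an interval $[t_1,t_2]\subset[0,1]$, then
\[
\limsup_{u\to\infty}u^{-p}\log\sup_{g\in C[0,1]}
\bE\left[e^{-u\int_{t_1}^{t_2}\varrho\,(B+g)\,dt};\ B+g\geq0\text{ on }[t_1,t_2]\right]
\leq-\kappa\int_{t_1}^{t_2}\varrho^p\,dt.
\]
\end{lemma}

\textbf{Proof} The process $R$ splits at any time in the same way as $B$ does in
(\ref{split}). Conditioning on the past at time $L$ therefore gives
$\cZ(L+L')\leq\cZ(L)\cZ(L')$. By Fekete's lemma the limit exists and
$\kappa=\sup_L(-L^{-1}\log\cZ(L))$. Taking $g=1$ and using (G3), we get
\[
\cZ(L)\geq e^{-2L}\,\bP\Big(\sup_{[0,L]}|R|\leq1\Big)\geq e^{-CL},
\]
so $\kappa<\infty$. Since $\int_0^1R\,dt$ has a bounded density, $\cZ(1)<1$, so
$\kappa>0$.

Divide $[t_1,t_2]$ into intervals of lengths $\ell_j$, and let $\varrho_j$ be the
infimum of $\varrho$ on the $j$th one. Condition successively on the past at their
left endpoints, starting with the last interval. By (\ref{split}) and
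(\ref{scaling}), the expectation is at most $\prod_j\cZ(\ell_j(u\varrho_j)^p)$,
whatever $g$ is. (Factors with $\varrho_j=0$ are replaced by $1$.) It remains to let
$u\to\infty$ and then refine the partition.

The lemma is proved.

\medskip
For the matching lower bound we need a correlation inequality in which only one
factor is symmetric. The proof combines Jensen's inequality with the rotation
argument of Schechtman, Schlumprecht and Zinn \cite{SSZ} and Li \cite{Li}. A sharper
inequality for convex sets with a common barycenter is due to Nakamura and Tsuji
\cite{NT}.

\begin{lemma}
\label{L corr} Let $\Phi$ be an upper semicontinuous log-concave function with values
in $[0,1]$, and let $K$ be a closed convex symmetric set. Let $\alpha,\alpha'>0$
satisfy $\alpha^2+\alpha'^2=1$. Suppose that $z:=\bE\Phi(\cX/\alpha)>0$, and put
$\bar x:=z^{-1}\bE[\cX\,\Phi(\cX/\alpha)]$. Then
\[
\bE\left[\Phi\Big(\cX+\frac{\alpha'^2}\alpha\bar x\Big);\ \cX-\alpha\bar x\in K\right]
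\geq z\,\bP(\cX\in\alpha'K).
\]
\end{lemma}

\textbf{Proof} Denote the right-hand side by $z'$. We may assume that $z'>0$. Let
$\cX'$ be an independent copy of $\cX$. Then $\cX_1:=\alpha\cX+\alpha'\cX'$ and
$\cX_2:=\alpha'\cX-\alpha\cX'$ are also independent copies of $\cX$. Therefore
\[
z'=\bE[\Phi(\cX/\alpha);\ \cX'/\alpha'\in K]=\bE\phi(\cX_2),
\]
where
\[
\phi(v):=\bE\left[\Phi\Big(\cX_1+\frac{\alpha'}\alpha v\Big);\ \cX_1-\frac\alpha{\alpha'}v\in K\right].
\]
The function $\phi$ is log-concave by (G1) and upper semicontinuous by Fatou's lemma.
Under the probability measure with density $\phi(\cX_2)/z'$, the mean of $\cX_2$ is
$\alpha'\bar x$, because $K$ is symmetric. Two applications of Jensen's inequality give
\[
\log\phi(\alpha'\bar x)\geq\frac1{z'}\,\bE[\phi(\cX_2)\log\phi(\cX_2)]\geq\log z'.
\]

The lemma is proved.

\begin{lemma}
\label{L lower} For every $M>0$, as $u\to\infty$,
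\[
\log\bP\left(B(t)\geq ut-u^{-M}\text{ for all }t\in[0,1]\right)\geq-Iu^2-(J+o(1))u^p .
\]
\end{lemma}

\textbf{Proof} For a bounded measurable function $\omega$ on $[0,1]$, put
\[
\Psi(\omega):=e^{-u\int\omega\,d\nu}\,
\one\{\omega(t)+u(h(t)-t)\geq0\text{ for all }t\in[0,1]\}.
\]
Since $h(t)=t$ on the support of $\nu$, the functional $\Psi$ takes values in $[0,1]$.
It is log-concave and upper semicontinuous for uniform convergence. We first bound
$\bE\Psi(B+g)$ from below for a family of irregular shifts $g$. We then average these
shifts to get a smooth one, which can be removed at negligible cost.

Choose $\gamma\in(d,H)$ so close to $H$ that $M(H-\gamma)/\gamma<1-p$. Fix
$\alpha,\epsilon\in(0,1)$, put $\alpha':=\sqrt{1-\alpha^2}$, and fix
$0<\delta<\min(t_*,1-t_*)/4$. Fix also an integer $m$ so large that
$\ell:=(t_*-2\delta)/m\leq\delta/2$. For $1\leq j\leq m$ let
\[
s_j:=\delta+(j-1)\ell,\qquad\rho_j:=\max_{[s_j,s_j+2\ell]}\rho,\qquad
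\varphi(t):=\epsilon u^{p-1}t^\gamma .
\]
For $\tau\in[0,\ell]$ we call the intervals $[s_j+\tau,s_j+\tau+\ell)$ blocks. The rest
of $[0,t_*+\delta]\cup[1-\delta,1]$ is denoted by $A_\tau$. Consider the Gaussian
vector
\[
\cX=(B,R_1,\ldots,R_m)\in C[0,1]\times C[0,\ell]^m,
\]
where $R_j$ stands for the process $R_{s_j+\tau}$ of (\ref{split}). The $R_j$ are
independent copies of $R$. When convenient, we regard a function on $[0,\ell]$ as a
function on the corresponding block.

\medskip
\emph{Step 1: shifts on the blocks.} For $g_1,\ldots,g_m\in C[0,\ell]$ define
\[
\Phi(\cX):=\prod_{j=1}^me^{-u\rho_j\int_0^\ell(R_j+g_j)\,dt}\,\one\{R_j+g_j\geq0\}.
\]
Choose the $g_j$, independently of $\tau$, so that $z=\bE\Phi(\cX/\alpha)$ is at least
$e^{-\iota}$ times its supremum over all choices. The number $\iota\in(0,1)$ may depend
on $u$ and is specified below. By (\ref{scaling}) and Lemma \ref{L upper},
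\begin{equation}
\log z\geq-1-\kappa\alpha^{-p}u^p\ell\sum_j\rho_j^p. \label{zbound}
\end{equation}
Let $\mu$ be the probability measure with density $\Phi(\cX/\alpha)/z$, and let
$\bar x=(\bar B,\bar R_1,\ldots,\bar R_m)$ be the mean of $\cX$ under $\mu$.

Let $V$ be any of the variables $B(t)$ or $R_j(t)$, and let $y$ be real. Shifting $\cX$
by $y\Cov(\cX,V)$ only changes the functions $g_j$. So the Cameron--Martin formula and
Jensen's inequality give
\[
e^\iota\geq\int e^{yV-y^2\Var V/2}\,d\mu\geq\exp\Big(y\int V\,d\mu-\frac{y^2}2\Var V\Big).
\]
Optimizing in $y$, we get $|\bar B(t)|\leq\sqrt{2\iota}\,t^H$ and
$|\bar R_j|\leq\sqrt{2\iota}$. We take $\iota$ so small that
$\sqrt{2\iota}\leq\alpha\varphi(\delta)/3$.

Under $\mu$ we have $R_j/\alpha+g_j\geq0$, so $g_j+\bar R_j/\alpha\geq0$. Since the
relative entropy of $\mu$ with respect to $\bP$ is nonnegative,
\[
\sum_ju\rho_j\int_0^\ell(g_j+\bar R_j/\alpha)\,dt\leq-\log z .
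\]
Together with (\ref{zbound}), this shows that
\begin{equation}
\sum_j\int_0^\ell|g_j|\,dt=O(u^{p-1}). \label{L1}
\end{equation}

\emph{Step 2: a symmetric event.} Let $K$ be the closed convex symmetric set for which
$\cX\in K$ means that
\[
|B-R_j|\leq\varphi\text{ on the $j$th block for all $j$},\qquad
|B|\leq\varphi\text{ on }A_\tau,
\]
and that $|B|\leq1$ on $[t_*+\delta,1-\delta]$. We bound $\bP(\cX\in\alpha'K)$ by (G2),
treating each part of $[0,1]$ separately. Put $x:=\alpha'\epsilon u^{p-1}$ and note that
$x^{-1/H}=(\alpha'\epsilon)^{-1/H}u^p$.

With $\delta_i:=2^{1-i}\delta$, facts (G2) and (G3) give
\begin{align*}
\bP(|B(t)|\leq xt^\gamma\text{ on }[0,2\delta])
&\geq\prod_{i\geq0}\bP\Big(\sup_{[0,\delta_i]}|B|\leq x(\delta_i/2)^\gamma\Big)\\
&\geq\exp(-Cx^{-1/H}\delta^{1-\gamma/H}).
\end{align*}
On $[t_*-\delta,t_*+\delta]$ and on $[1-\delta,1]$ we restrict separately the initial
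value of $B$ and its increments. Each of these intervals contributes a factor of at
least $cx\exp(-C\delta x^{-1/H})$. These three intervals cover $A_\tau$. On a block,
$B-R_j=\Gamma_{s_j+\tau}$. By (\ref{smooth}), each block contributes a factor
$\exp(-O(1/x))=\exp(-o(u^p))$, because $H<1$. The condition on $[t_*+\delta,1-\delta]$
contributes a positive constant. Hence, uniformly in $\tau$,
\begin{equation}
\log\bP(\cX\in\alpha'K)\geq-\left(C(\alpha'\epsilon)^{-1/H}\delta^{1-\gamma/H}+o(1)\right)u^p,
\label{Kbound}
\end{equation}
where $C$ depends only on $H$ and $\gamma$.

\medskip
\emph{Step 3: joining the blocks.} Let $g_*$ be the function equal to $g_j(t-s_j)$ on
$[s_j,s_j+\ell)$, $1\leq j\leq m$, and to zero elsewhere. Put
$g^\tau(t):=2\varphi(t)+g_*(t-\tau)$.

Suppose that $\cX-\alpha\bar x\in K$ and that all the functions
$\omega_j:=R_j+g_j+\alpha'^2\bar R_j/\alpha$ are nonnegative. By the choice of $\iota$,
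\[
\omega_j\leq B+g^\tau\leq\omega_j+4\varphi\ \text{ on the $j$th block},\qquad
0\leq B+g^\tau\leq4\varphi\ \text{ on }A_\tau .
\]
On $[t_*+\delta,1-\delta]$ we have $B+g^\tau\geq-2$. There $u(h(t)-t)\geq2$ for large $u$,
by Lemma \ref{L obstacle}. Consequently
\[
\Psi(B+g^\tau)\geq e^{-4u\int\varphi\,d\nu}\,
\Phi\Big(\cX+\frac{\alpha'^2}\alpha\bar x\Big)\one\{\cX-\alpha\bar x\in K\}.
\]
Here $u\int\varphi\,d\nu=C\epsilon u^p$, since $\gamma>d$. Lemma \ref{L corr},
(\ref{zbound}) and (\ref{Kbound}) now give, uniformly in $\tau\in[0,\ell]$,
\begin{equation}
\log\bE\Psi(B+g^\tau)\geq-(J_1+o(1))u^p, \label{each}
\end{equation}
where
\[
J_1:=\kappa\alpha^{-p}\ell\sum_j\rho_j^p+C\epsilon+C(\alpha'\epsilon)^{-1/H}\delta^{1-\gamma/H}.
\]

\emph{Step 4: averaging.} Let $\chi$ be a smooth probability density with compact
support in $(0,\ell)$, and put
\[
\bar g:=\int g^\tau\chi(\tau)\,d\tau=2\varphi+g_**\chi .
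\]
By (G1), the bound (\ref{each}) holds for all finite convex combinations of the
$g^\tau$. As $g_*$ is piecewise continuous, $\bar g$ is a uniform limit of such
combinations. By upper semicontinuity, (\ref{each}) holds for $\bar g$.

\medskip
\emph{Step 5: removing the shift.} The spectral representation of $B$ shows that every
$\psi\in C_c^\infty(0,\infty)$ belongs to the Cameron--Martin space of $B$, with
\[
\|\psi\|^2\leq C\int|\lambda|^{2H+1}|\hat\psi(\lambda)|^2d\lambda .
\]
Together with (\ref{L1}), this gives $\|g_**\chi\|=O(u^{p-1})$.

The function $\varphi$ has to be cut off near zero. Take a nonnegative
$\chi_0\in C_c^\infty(1/2,2)$ with $\sum_{i\geq0}\chi_0(2^it)=1$ on $(0,1]$. Let $i_u$ be
the least integer with $2^{-\gamma i_u}\leq u^{-M}$, and put
\[
\psi(t):=2\varphi(t)\sum_{i=0}^{i_u}\chi_0(2^it)+(g_**\chi)(t).
\]
By scaling, $\|t^\gamma\chi_0(2^it)\|\leq C2^{i(H-\gamma)}$. So $\|\psi\|\to0$ by the
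choice of $\gamma$. Also $\bar g-u^{-M}\leq\psi\leq\bar g$ on $[0,1]$ for large $u$. Let
\[
\Psi_1(\omega):=\min\left(1,e^{-u\int\omega\,d\nu}\right)
\one\{\omega(t)+u(h(t)-t)\geq-u^{-M}\text{ for all }t\in[0,1]\}.
\]
Then $\Psi_1(B+\psi)\geq\Psi(B+\bar g)$ a.s. By (G4), with $\varepsilon$ arbitrarily small,
\[
\log\bE\Psi_1(B)\geq-(J_1+o(1))u^p .
\]
By (\ref{Xi}) and the Cameron--Martin formula for the shift $uh$, the probability in the
lemma is at least $e^{-Iu^2}\bE\Psi_1(B)$. It remains to let $m\to\infty$, $\delta\to0$,
$\epsilon\to0$ and $\alpha\to1$, in this order. Then $J_1\to J$.

The lemma is proved.

\subsection{The population size relative to the associated walk}

Without immigration, $U_j:=W_je^{-S_j}$ is a martingale, and surviving a descent of the
walk to depth $x$ has probability $O(e^{-x})$. Immigration pushes $U_j$ upwards. The next
lemma shows that, for the process stopped at zero, an almost exponential bound remains
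true whatever the trend of the environment.

\begin{lemma}
\label{L push} Let Hypotheses A1--A3 hold, except that an arbitrary deterministic sequence
is added to $X$. For every $\varepsilon\in(0,1)$ there is $n_0$, not depending on this
sequence, such that for all $n\geq n_0$, $0\leq k\leq n$ and $x\geq0$,
\[
\bP\Big(W_k>0,\ \max_{k\leq j\leq n}U_j\geq e^xU_k\Big)\leq2\exp(-xn^{-\varepsilon}).
\]
\end{lemma}

\textbf{Proof} Since $f$ is bounded away from zero, we may write
$X_j=X_j'+\sigma_0\mathcal{N}_j$. Here $\sigma_0>0$, and the $\mathcal{N}_j$ are independent
standard normal variables, independent of $X'$. We condition on $X'$ throughout the proof,
and all bounds are uniform in $X'$. Then $(W_j,S_j)$ is a time-inhomogeneous Markov chain.
So it suffices to treat $k=0$ and a fixed initial value $W_0=z\geq1$.

Given the environment and the past, the event $\{T_{j+1}>0\}$ is independent of
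$\eta_{j+1}$ and has probability at most $\min(1,W_je^{X_{j+1}})$. Hence
\begin{equation}
\bE[U_{j+1}\mid X,W_0,\ldots,W_j]\leq U_j+\bar\eta\min(U_j,e^{-S_{j+1}}). \label{onestep}
\end{equation}
Put $\varepsilon_1:=\varepsilon/4$ and $r:=[n^{\varepsilon_1}]$, and let
$\tau^-:=\min\{j\geq1:ze^{S_j}<1\}$. For $j\leq\min(n,\tau^-+r)$, inequality
(\ref{onestep}) gives
\[
\bE[U_j\mid X]\leq z(1+\bar\eta n)(1+\bar\eta)^{r+1}.
\]
So there is $C_1$ such that, with $A:=C_1r$ and for large $n$,
\begin{equation}
\bP\Big(\max_{j\leq\min(n,\tau^-+r)}U_j\geq ze^A\ \Big|\ X\Big)\leq\frac14. \label{before}
\end{equation}
For $1\leq k\leq n$ consider the event
\[
D_k:=\Big\{k-r<\tau^-\leq k,\quad ze^{S_k}+\bar\eta\sum_{1\leq j<k}e^{S_k-S_j}\leq\frac12\Big\}.
\]
On $D_k$, (\ref{onestep}) yields $\bE[T_k\mid X]\leq1/2$, so that
$\bP(\zeta\leq k\mid X)\geq1/2$. Let $\tau:=\min\{j:U_j\geq ze^A\}$. Using (\ref{before}), we
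conclude that
\begin{equation}
\bP(\tau>n\mid X)\geq\frac14\quad\text{on the event}\quad
\{\tau^->n\}\cup\bigcup_{k\leq n}D_k. \label{quarter}
\end{equation}

We show that this event is not too unlikely. On $\{\tau^-=k\}$ we have $ze^{S_k}<1$ and
$S_k<S_j$ for all $j<k$. Subtract $\gamma/i$ from $X_{k+1-i}$ for $1\leq i\leq\min(k,r)$,
where $\gamma>2/\varepsilon_1$ is a constant. This does not change $S_j$ for $j\leq k-r$. It
multiplies $e^{S_k-S_j}$ by a factor of at most $(1+\min(k-j,r))^{-\gamma}$. After the change,
the left-hand side of the second inequality in $D_k$ is at most
\[
\bar\eta\Big(\sum_{i\geq2}i^{-\gamma}+n(1+r)^{-\gamma}\Big).
\]
This is at most $1/2$ if $\gamma$ is fixed large enough and $n$ is large. So the shift maps
$\{\tau^-=k\}$ into $D_k$. Its $\ell^2$-norm is bounded uniformly in $k$ and $n$, and (G4)
gives
\[
\bP(D_k)\geq c\,\bP(\tau^-=k)^{1+\varepsilon_1}.
\]
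At most $r$ of the events $D_k$ occur simultaneously. By convexity,
\[
\bP\Big(\bigcup_{k\leq n}D_k\Big)\geq\frac cr\sum_{k\leq n}\bP(\tau^-=k)^{1+\varepsilon_1}
\geq cn^{-2\varepsilon_1}\bP(\tau^-\leq n)^{1+\varepsilon_1}.
\]
One of the events $\{\tau^->n\}$ and $\{\tau^-\leq n\}$ has probability at least $1/2$. So
(\ref{quarter}) implies
\[
\bP(\tau\leq n)\leq1-cn^{-2\varepsilon_1}.
\]

Put $A':=A+\log(n(1+\bar\eta))$. By (\ref{onestep}) and Markov's inequality, applied to each
possible value of $\tau$, we have $\bP(\tau\leq n,\ U_\tau\geq ze^{A'+y})\leq e^{-y}$. Thus,
with $\theta:=n^{-\varepsilon}$,
\[
\bE[(U_\tau/z)^\theta;\ \tau\leq n]\leq
e^{\theta A'}\Big(1-cn^{-2\varepsilon_1}+\frac\theta{1-\theta}\Big)\leq1
\]
for large $n$, because $\theta A'=O(n^{-3\varepsilon_1})$.

Finally, let $\tau_0:=0$ and $\tau_{i+1}:=\min\{j>\tau_i:U_j\geq e^AU_{\tau_i}\}$. The last
bound is uniform in $z$ and $X'$. By the strong Markov property, the sequence
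$(U_{\tau_i}/z)^\theta\one\{\tau_i\leq n\}$ is therefore a supermartingale starting at $1$. If
$\max_{j\leq n}U_j\geq ze^x$, then one of its terms is at least $e^{\theta(x-A)}$. By the
maximal inequality, this has probability at most $e^{\theta A}e^{-\theta x}\leq2e^{-\theta x}$.

The lemma is proved.

\section{Proofs of Theorems \ref{T tail}--\ref{T fbm}}

Throughout this section
\[
u:=\frac a\sigma\,n^{1-H},\qquad\beta:=\frac{1-H}{1+H},\qquad
B_n(t):=n^{-H}B(nt),\qquad Y(t):=B_n(t)-ut .
\]
Thus $\sigma n^HY(t)=\sigma B(nt)-ant$. The numbers $u^p$ and $c_n=\sigma n^Hu^{p-1}$ are
constant multiples of $n^\beta$ and $n^{\beta+2d}$, respectively. In this notation the
expansion to be proved is $-Iu^2-(J+o(1))u^p$.

We start with a change of measure. Let $\nu_n$ be the restriction of $\nu$ to $[1/n,1]$, and
put
\[
\Xi:=\int B_n\,d\nu,\qquad\Xi_n:=\int B_n\,d\nu_n,\qquad h_n(t):=\Cov(B_n(t),\Xi_n).
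\]
Since $\rho(t)=O(t^{-1-d})$ near zero,
\begin{equation}
\nu_n([0,1])\leq Cn^d,\qquad
\Var(\Xi-\Xi_n)\leq\Big(\int_0^{1/n}t^H\rho(t)\,dt\Big)^2\leq\frac Cn. \label{trunc}
\end{equation}
In particular $h_n\to h$ uniformly on $[0,1]$. The first equality in (\ref{hprime}), and its
analogue for $\nu_n$, show that $0\leq h_n'\leq h'\leq C$. Define
\[
d\mathbb{P}:=\exp\Big(u\Xi_n-\frac{u^2}2\Var\Xi_n\Big)\,d\bP .
\]
Under $\mathbb{P}$, the process $Y(t)-u(h_n(t)-t)$ is a standard fractional Brownian motion on
$[0,1]$. By Lemma \ref{L obstacle}, $\int t\,d\nu_n=\int h\,d\nu_n=\Cov(\Xi,\Xi_n)$. Hence, by
(\ref{Xi}),
\begin{equation}
d\bP=\exp\Big(-Iu^2+\frac{u^2}2\Var(\Xi-\Xi_n)-u\int Y\,d\nu_n\Big)\,d\mathbb{P}. \label{change}
\end{equation}
The second term in the exponent tends to zero by (\ref{trunc}). Let
$M_n:=-\min_{0\leq t\leq n}(\sigma B(t)-at)$. Since $un^{-H}\nu_n([0,1])\leq Cn^{-d}$, we have
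\begin{equation}
-u\int Y\,d\nu_n\leq Cn^{-d}M_n. \label{weight}
\end{equation}

\textbf{Proof of Theorem \ref{T fbm}} The lower bound is Lemma \ref{L lower}, with any
$M>H/(1-H)$. For the upper bound, note that $\hat Y:=Y+x/(\sigma n^H)$ is nonnegative on the
event $\{M_n\leq x\}$. Also, $u\int Y\,d\nu_n=u\int\hat Y\,d\nu_n+O(n^{-d})$. So (\ref{change})
gives, for any $[t_1,t_2]\subset(0,t_*)$ and large $n$,
\[
\bP(M_n\leq x)\leq Ce^{-Iu^2}\,
\mathbb{E}\left[e^{-u\int_{t_1}^{t_2}\rho\hat Y\,dt};\ \hat Y\geq0\right].
\]
We apply Lemma \ref{L upper} and let $t_1\to0$, $t_2\to t_*$. Theorem \ref{T fbm} is proved.

\medskip
To pass to the branching process, we couple the associated walk with $B$. Put
\[
O_n:=\sup_{0\leq t\leq n}|S_{[t]}-\sigma B(t)+at| .
\]

\begin{lemma}
\label{L couple} Under Hypothesis A1, the sequence $X$ can be constructed as a jointly Gaussian
function of $B$ in such a way that $\mathbb{P}(O_n\geq x)\leq Cne^{-cx^2}$ for all $x\geq0$ and
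$n\geq1$.
\end{lemma}

\textbf{Proof} Write
$\sigma(B(k)-B(k-1))=\int_{-\pi}^\pi e^{ik\lambda}\mathcal{M}(d\lambda)$, $k\in\mathbb{Z}$. The
spectral density of this sequence is
\[
f_0(\lambda)=C(1-\cos\lambda)\sum_{j\in\mathbb{Z}}|\lambda+2\pi j|^{-2H-1}.
\]
By Hypothesis A1 and the definition of $\sigma$, we have $\sqrt{f/f_0}=1+O(|\lambda|)$. Put
\[
X_k:=-a+\int_{-\pi}^\pi e^{ik\lambda}\sqrt{f(\lambda)/f_0(\lambda)}\,\mathcal{M}(d\lambda).
\]
Then $E_k:=S_k-\sigma B(k)+ak$ is the $\mathcal{M}$-integral of a function bounded uniformly in
$k$. So $\Var E_k\leq C$ and, for integers $j\geq1$,
\[
|\Cov(E_k,B(j))|\leq C\int_0^\pi\min(j,\lambda^{-1})\lambda^{-2d}\,d\lambda\leq Cj^{2d}.
\]
The bound extends to real $j\geq1$ because $\Var(B(j)-B([j]))\leq1$. Therefore
\[
|\mathbb{E}E_k|=u\,|\Cov(E_k,\Xi_n)|\leq Cn^{-2d}\int(nt)^{2d}\,\nu(dt)\leq C .
\]
Since $h_n'$ is bounded, the $\mathbb{P}$-mean of $B$ has bounded increments over the unit
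subintervals of $[0,n]$. The claim now follows from the Gaussian tail bound for the supremum over
each of these intervals.

The lemma is proved.

\medskip
From now on we use this construction. Under $\mathbb{P}$ the sequence $X$ is only shifted by a
deterministic sequence, and the conditional law of the branching process given $X$ is unchanged.
So Lemma \ref{L push} applies to $\mathbb{P}$.

\medskip
\textbf{Proof of Theorem \ref{T tail}} \emph{Lower bound.} Let $Z_k$ be the number of descendants
at time $k$ of one initial individual. Then $\{Z_n>0\}\subset\{\zeta>n\}$. By the second moment
method and Hypothesis A3,
\[
\bP(Z_n>0\mid X)\geq\frac{\bE[Z_n\mid X]^2}{\bE[Z_n^2\mid X]}
\geq\Big(e^{-S_n}+C\sum_{k=0}^{n-1}e^{C|X_{k+1}|-S_k}\Big)^{-1}.
\]
Put $y_n:=n^{2\beta/3}$. On the event $\{M_n\leq1,\ O_n\leq y_n\}$ we have $S_k\geq-1-y_n$ and
$|X_k|\leq2y_n$ for all $k\leq n$. On this event the last bound is therefore at least
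$e^{-Cy_n}=e^{-o(u^p)}$. By (\ref{change}), (\ref{weight}) and Lemma \ref{L couple},
\[
\bP(M_n\leq1,\ O_n>y_n)\leq Cn\exp(-Iu^2-cn^{4\beta/3}).
\]
By Theorem \ref{T fbm}, this is negligible compared with $\bP(M_n\leq1)$. Hence
\begin{equation}
\log\bP(\zeta>n)\geq-Iu^2-(J+o(1))u^p. \label{low}
\end{equation}

\emph{Upper bound.} On the event $\{\zeta>n\}$ define
\[
\Delta_n:=\max_{0\leq k\leq j\leq n}\log\frac{U_j}{U_k},\qquad
\Theta_n:=O_n+\log W_0+\Delta_n .
\]
On this event $W_k\geq1$ for all $k\leq n$, so $-S_k\leq\log U_k\leq\log W_0+\Delta_n$. Also
$\log U_k\geq\log U_n-\Delta_n\geq-S_n-\Delta_n$. Thus
\begin{equation}
M_n\leq\Theta_n,\qquad\max_{k\leq n}|\log W_k-S_k|\leq\Theta_n+\max(S_n,0). \label{compare}
\end{equation}
Take $\varepsilon:=d/3$. Lemmas \ref{L push} and \ref{L couple} and the condition
$\bE W_0<\infty$ give, for large $n$ and all $x\geq0$,
\[
\mathbb{P}(\zeta>n,\ \Theta_n\geq x)\leq Cn\exp(-xn^{-\varepsilon}/3).
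\]
Put $x_n:=n^{\beta+2\varepsilon}$ and $\mathcal{A}_n:=\{\zeta>n,\ \Theta_n\leq x_n\}$. Since
$n^{-d}=o(n^{-\varepsilon})$, relations (\ref{change}), (\ref{weight}) and (\ref{compare}) imply
\begin{align}
\bP(\zeta>n,\ \Theta_n>x_n)
&\leq Ce^{-Iu^2}\,\mathbb{E}\big[e^{Cn^{-d}\Theta_n};\ \zeta>n,\ \Theta_n>x_n\big]\notag\\
&\leq\exp(-Iu^2-cn^{\beta+\varepsilon}). \label{bad}
\end{align}
On $\mathcal{A}_n$ the process $\hat Y:=Y+x_n/(\sigma n^H)$ is nonnegative. As
$n^{-d}x_n=o(u^p)$, formula (\ref{change}) becomes
\begin{equation}
d\bP=\exp\Big(-Iu^2+o(u^p)-u\int\hat Y\,d\nu_n\Big)\,d\mathbb{P}, \label{change2}
\end{equation}
with a deterministic $o(u^p)$. Applying Lemma \ref{L upper} as in the proof of Theorem
\ref{T fbm}, we get $\log\bP(\mathcal{A}_n)\leq-Iu^2-(J-o(1))u^p$. Together with (\ref{bad}) and
(\ref{low}), this proves Theorem \ref{T tail}.

\medskip
\textbf{Proof of Theorem \ref{T path}} By (\ref{low}) and (\ref{bad}),
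$\bP(\mathcal{A}_n\mid\zeta>n)\to1$. So we may work on $\mathcal{A}_n$. Fix
$0<t_1<t_2<t_*$. For $y$ near zero put
\[
J(y):=\kappa\int_0^{t_*}\left(\rho(t)+y\one\{t_1\leq t\leq t_2\}\right)^p\,dt .
\]
Then $J(0)=J$ and $J'(0)=\kappa p\int_{t_1}^{t_2}\rho^{p-1}dt$. The measure $\nu_n$ has an atom of
mass $b$ at $1$, which was not used in the upper bound above. Therefore (\ref{change2}) and Lemma
\ref{L upper} give
\[
\log\bE\left[\exp\Big(bu\hat Y(1)-yu\int_{t_1}^{t_2}\hat Y\,dt\Big);\ \mathcal{A}_n\right]
\leq-Iu^2-(J(y)-o(1))u^p .
\]
We divide by $\bP(\zeta>n)$, recall that $\hat Y(1)\geq0$ on $\mathcal{A}_n$, and apply Markov's
inequality. First we take $y=0$, and then small $y$ of either sign. This shows that, in
conditional probability,
\begin{equation}
u^{1-p}\hat Y(1)\to0,\qquad u^{1-p}\int_{t_1}^{t_2}\hat Y\,dt\to J'(0). \label{limits}
\end{equation}
On $\mathcal{A}_n$, (\ref{compare}) gives
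\[
\sup_{0\leq t\leq1}|\log W_{[nt]}-\sigma n^HY(t)|\leq2x_n+\sigma n^H\hat Y(1).
\]
Since $x_n=o(c_n)$ and $\sigma n^H=c_nu^{1-p}$, the first limit in (\ref{limits}) shows that
\begin{equation}
\frac1{c_n}\sup_{0\leq t\leq1}|\log W_{[nt]}-\sigma n^HY(t)|\to0 \label{close}
\end{equation}
in conditional probability.

\medskip
\textbf{Proof of Point 1)} By (\ref{change2}) and the Gaussian tail of the supremum of fractional
Brownian motion, for every $\epsilon>0$ and large $n$,
\[
\bP\Big(\mathcal{A}_n,\ \sup_{0\leq t\leq1}|Y(t)-u(h_n(t)-t)|>\epsilon u\Big)
\leq\exp(-Iu^2+o(u^p)-c\epsilon^2u^2).
\]
By (\ref{low}), this is $o(\bP(\zeta>n))$. It remains to use (\ref{close}) and the relations
$\sigma n^Hu=an$, $c_n=o(n)$ and $h_n\to h$.

\medskip
\textbf{Proof of Point 2)} This follows from (\ref{close}) and the second limit in
(\ref{limits}), because $\sigma n^H(\hat Y-Y)=x_n=o(c_n)$ and $p-1=-H/(1+H)$.

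Theorem \ref{T path} is proved.

\begin{thebibliography}{99}

\bibitem{ADGP} F. Aurzada, A. Devulder, N. Guillotin-Plantard and F. P\`ene, Random walks and
branching processes in correlated Gaussian environment, \emph{J. Stat. Phys.} 166 (2017), 1--23.

\bibitem{Bor} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974),
239--252.

\bibitem{CG} X. Chen and N. Guillotin-Plantard, Branching processes in correlated random
environment, arXiv:1903.11338 (2019).

\bibitem{DH} J. C. D'Souza and B. M. Hambly, On the survival probability of a branching process in
a random environment, \emph{Adv. Appl. Probab.} 29 (1997), 38--55.

\bibitem{DLVZ} E. Dyakonova, D. Li, V. Vatutin and M. Zhang, Branching processes in a random
environment with immigration stopped at zero, \emph{J. Appl. Probab.} 57 (2020), 237--249.

\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from
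circular and parabolic barriers, \emph{Ann. Probab.} 33 (2005), 1302--1325.

\bibitem{GLL} I. Grama, R. Lauvergnat and \'E. Le Page, The survival probability of critical and
subcritical branching processes in finite state space Markovian environment,
\emph{Stochastic Process. Appl.} 129 (2019), 2485--2527.

\bibitem{Gro} P. Groeneboom, Brownian motion with a parabolic drift and Airy functions,
\emph{Probab. Theory Related Fields} 81 (1989), 79--109.

\bibitem{LVZ} D. Li, V. Vatutin and M. Zhang, Subcritical branching processes in random environment
with immigration stopped at zero, \emph{J. Theoret. Probab.} 34 (2021), 874--896.

\bibitem{Li} W. V. Li, A Gaussian correlation inequality and its applications to small ball
probabilities, \emph{Electron. Commun. Probab.} 4 (1999), 111--118.

\bibitem{LL} W. V. Li and W. Linde, Existence of small ball constants for fractional Brownian
motions, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1329--1334.

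\bibitem{LS} W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities
and applications, in \emph{Handbook of Statistics} 19, North-Holland, 2001, 533--597.

\bibitem{MMNU} M. Mandjes, P. Mannersalo, I. Norros and M. van Uitert, Large deviations of infinite
intersections of events in Gaussian processes, \emph{Stochastic Process. Appl.} 116 (2006),
1269--1293.

\bibitem{Mol} G. M. Molchan, Maximum of a fractional Brownian motion: probabilities of small
values, \emph{Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{Mon} C. M\"onch, Local structure at the maximum and sharp persistence asymptotics of rough
fractional Brownian motion, arXiv:2607.21374 (2026).

\bibitem{NT} S. Nakamura and H. Tsuji, The Gaussian correlation inequality for centered convex sets
and the case of equality, arXiv:2504.04337 (2025).

\bibitem{Nor} I. Norros, Busy periods of fractional Brownian storage: a large deviations approach,
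\emph{Adv. Performance Analysis} 2 (1999), 1--19.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Roy} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some
multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{SSZ} G. Schechtman, Th. Schlumprecht and J. Zinn, On the Gaussian measure of the
intersection, \emph{Ann. Probab.} 26 (1998), 346--357.

\bibitem{Zub} A. M. Zubkov, Life-periods of a branching process with immigration,
\emph{Theory Probab. Appl.} 17 (1972), 174--183.

\end{thebibliography}

\end{document}
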